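# Congruence numbers at additive primes and the singularities of $X_0(N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agashe, Ribet and Stein conjectured that the congruence number $r_E$ and the modular degree $m_E$ of an optimal elliptic curve of conductor $N$ satisfy $v_p(r_E/m_E)\le\frac12v_p(N)$. We prove this for every curve at every prime $p\ge5$, where the bound is sharp, and at $p=2,3$ whenever $p^3\nmid N$. We also prove that $X_0(N)$ over $\mathbb Z$ has rational singularities for every $N$. This settles the cases left open by Raynaud and by Česnavičius–Neururer–Saha.

## 1. Introduction

Let $J=J_0(N)$, let $F$ be a Galois-stable set of weight 2 newforms on $\Gamma_0(N)$, and let $e$ be the idempotent of the rational Hecke algebra that projects onto their span. Define:

- the *congruence exponent* $r_F$, the least positive integer such that $r_Fe$ preserves $S_2(\Gamma_0(N),\mathbb Z)$;
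- the *modular exponent* $m_F$, the least positive integer such that $m_Fe\in\operatorname{End}(J)$.

If $F$ consists of the newform of an optimal elliptic curve $E$, these are its congruence number $r_E$ and modular degree $m_E$.

### Previous results

Frey and Müller asked whether $r_E=m_E$. Extending a theorem of Ribet, Agashe, Ribet and Stein proved [ARS, Theorems 2.1 and 3.6] that

$$m_F\mid r_F,\qquad\text{and}\qquad v_p(r_F/m_F)=0\ \text{ if } p^2\nmid N. \tag{1}$$

They found curves with $r_E\ne m_E$, and they made the following conjecture, which they checked for $N\le557$.

**Conjecture** [ARS, Conjecture 2.2]. *For every optimal $E$ and every prime $p$, one has $v_p(r_E/m_E)\le\frac12v_p(N)$.*

For $p\ge5$ the conjecture says that $p^2\nmid r_E/m_E$. I know of no earlier proof of it for all curves at any additive prime. Hamidi [Ham] recently bounded the local ratio by a "multiplicity one defect", a quantity that depends on the Hecke module structure of the Tate module.

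The second problem concerns the normal projective model $X_0(N)$ over $\mathbb Z$. By Raynaud [Ray] and Česnavičius–Neururer–Saha [ČNS, §6], its singularities above $p$ are rational in these cases:

- $p\ge5$;
- $v_p(N)\le2$;
- $p=2$ and $N$ has a prime factor $\equiv3\pmod4$;
- $p=3$ and $N$ has a prime factor $\equiv2\pmod3$.

The remaining cases involve wild quotient singularities and were left open in [ČNS].

### New results

**Theorem A.** *Let $N$ and $F$ be arbitrary.*

1. *If $p$ is any prime with $v_p(N)=2$, then $v_p(r_F/m_F)\le1$.*
2. *The integer $r_F/m_F$ divides $2N$.*

The conductor of an elliptic curve satisfies $v_p(N)\le2$ for $p\ge5$. Together with (1), this gives the following.

**Corollary B.** *The Agashe–Ribet–Stein conjecture holds at every prime $p\ge5$. It holds at $2$ if $8\nmid N$ and at $3$ if $27\nmid N$. In particular, it holds in full for curves of cube-free conductor.*

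The bound is attained for every $p\ge5$ (§7).

**Theorem C.** *For every $N$, the scheme $X_0(N)$ has rational singularities. Consequently $\operatorname{Pic}^0_{X_0(N)/\mathbb Z}$ is the identity component of the Néron model $\mathcal J$ of $J$, and*
$$H^0(\mathcal J,\Omega^1)=H^0(X_0(N),\Omega),$$
*where $\Omega$ is the relative dualizing sheaf.*

**What is not proved.** I do not prove the conjecture at $2$ when $8\mid N$, or at $3$ when $27\mid N$. In those cases Theorem A gives only $v_2(r_E/m_E)\le v_2(N)+1\le9$ and $v_3(r_E/m_E)\le v_3(N)\le5$.

### Method

Theorem A uses the key idea of Česnavičius's work on the Manin–Stevens constant [Č1]. Congruences can be measured in the $q$-expansion lattice or in the Néron lattice. Since $e$ kills oldforms, only the difference between these lattices *modulo oldforms* matters. In [Č1], where $v_p(N)=1$, oldforms are used to absorb the whole difference.

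When $v_p(N)=2$ and $p\ge5$, we show that oldforms absorb all but one factor of $p$. For $p\le3$, simple poles remain along a nodal curve, and we show that an abelian variety with unipotent reduction does not detect them.

Bounding poles by intersection theory goes back to Deligne–Rapoport [DR, VII.3], Edixhoven [Edi] and Conrad [Con]. Theorem C is what identifies the Néron lattice at all levels.

## 2. The geometry of $X_0(N)$

Fix a prime $p$ and write $N=p^nM$ with $n\ge1$ and $p\nmid M$. Put $k=\overline{\mathbb F}_p$ and $W=W(k)$, and set
$$X=X_0(N)_W,\qquad X'=X_0(M)_W.$$
The curve $X'$ is smooth over $W$. Let $\alpha,\beta\colon X\to X'$ be the finite degeneracy maps $z\mapsto z$ and $z\mapsto p^nz$. We use the following standard facts [KM, Chapters 5, 8, 10 and 13, especially 13.4.7].

**(G1) Components.** The fibre $X_k$ has reduced irreducible components $C_0,\dots,C_n$. At the generic point of $C_b$, the $p$-part of the cyclic subgroup has étale quotient of order $p^b$. The multiplicity of $C_b$ and the degree of $\beta\colon C_b\to X'_k$ are
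$$\mu_b=\varphi\big(p^{\min(b,n-b)}\big),\qquad d_b=p^{\max(n-2b,0)},$$
where $\varphi$ is Euler's function. Every component contains every supersingular point, and distinct components meet nowhere else.

**(G2) Supersingular points.** The completed local ring of $X$ at a supersingular point $(E,C)$ is $R^G$. Here $R$ is the universal deformation ring, which is regular of dimension 2, and $G=\operatorname{Aut}(E,C)/\{\pm1\}$. We have
$$R/pR=k[[x,y]]\Big/\Big(\prod_{b=0}^nF_b^{\mu_b}\Big),\qquad F_b=\begin{cases}y-x^{p^{n-2b}}&\text{if }2b\le n,\\ x-y^{p^{2b-n}}&\text{if }2b>n.\end{cases}$$
The rings $k[[x]]$ and $k[[y]]$ are the characteristic $p$ deformation rings of $E$ and $E/C[p^n]$, and $F_b$ defines the branch corresponding to $C_b$.

Let $i_{bc}$ be the intersection multiplicity of $F_b$ and $F_c$. The equations give, for $b\ge1$,

$$i_{0b}=d_b,\qquad\text{and hence}\qquad\sum_{b=1}^n\mu_bi_{0b}=\sum_{b=1}^n\varphi(p^{n-b})=p^{n-1}. \tag{2}$$

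**(G3) The cusp $\infty$.** This cusp is a section of the smooth locus meeting $C_0$, and the completion along it is $W[[q]]$.

We identify a cusp form $g$ with the differential $g(q)\,dq/q$, and put
$$S=S_2(\Gamma_0(N),\mathbb Z_{(p)}),\qquad L=H^0(X_0(N)_{\mathbb Z_{(p)}},\Omega).$$
By (G3), $L\subset S$. Write $\operatorname{ord}_b(g)$ for the order along $C_b$ of $g$ as a rational section of $\Omega$. Since $X$ is normal and $\Omega$ is reflexive, a rational cusp form $g$ lies in $L$ if and only if $\operatorname{ord}_b(g)\ge0$ for all $b$.

## 3. Proof of Theorem C

A normal excellent two-dimensional local ring has a *rational singularity* if $H^1(T,\mathcal O_T)=0$ for a resolution $T$ of its spectrum. The same vanishing then holds for every normal proper birational $T$. Rationality can be checked on the completed strict henselization [Lip, 1.2 and 16.5].

**Lemma 3.1.** *Let $(R,\mathfrak m)$ be a complete regular local ring of dimension 2. Let a finite group $G$ act faithfully on $R$ and trivially on $R/\mathfrak m$. Suppose that $R/uR$ is a discrete valuation ring for some $G$-stable ideal $uR$, and that $H^1(G,\mathfrak m)=0$. Then $R^G$ has a rational singularity.*

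*Proof.* Let $T\to\operatorname{Spec}R^G$ be a resolution, and let $\widetilde T$ be its normalization in $\operatorname{Frac}R$. Then $\widetilde T\to\operatorname{Spec}R$ is proper and birational. Hence $H^0(\widetilde T,\mathcal O)=R$ and $H^1(\widetilde T,\mathcal O)=0$.

The curve $\operatorname{Spec}R/uR$ lifts uniquely to $\widetilde T$, so the lift is equivariant. The image $\tau$ of its closed point is fixed by $G$ and has residue field $R/\mathfrak m$.

Take a finite affine cover $(U_i)$ of $T$, with preimages $\widetilde U_i$. Let $(c_{ij})$ be a Čech cocycle with values in $\mathcal O_T$. We can write $c_{ij}=b_i-b_j$ with $b_i\in\mathcal O(\widetilde U_i)$.

For $\sigma\in G$, the functions $\sigma b_i-b_i$ glue to an element $a_\sigma\in R$, and $(a_\sigma)$ is a group cocycle. Evaluating at $\tau$ shows that $a_\sigma\in\mathfrak m$. Therefore $a_\sigma=\sigma a-a$ for some $a\in\mathfrak m$. The functions $b_i-a$ are invariant, so they lie in $\mathcal O(U_i)$, and their coboundary is $(c_{ij})$. ∎

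The next lemma is a special case of the known freeness of ideals in weakly ramified extensions; see [Köc].

**Lemma 3.2.** *Let $p\in\{2,3\}$ and let $E/k$ be supersingular. Let $\mathfrak n$ be the maximal ideal of its characteristic $p$ deformation ring, and let $P\subset\operatorname{Aut}(E)/\{\pm1\}$ be a $p$-subgroup. Then $H^1(P,\mathfrak n^a)=0$ for every integer $a\equiv1\pmod{|P|}$, including negative $a$.*

*Proof.* The deformation ring is a completed local ring of the fine modular curve of full level 3 if $p=2$, or of full level 4 if $p=3$. Each component of the compactified curve is $\mathbb P^1_k$, and $P$ acts faithfully on the relevant component, fixing the given point.

Choose a coordinate $z$ with its pole at that point. Since $P$ is a $p$-group, it acts by translations $z\mapsto z+c$, and we identify it with a subgroup of $k$. The polynomial $h=\prod_{c\in P}(z+c)$ is invariant. The space
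$$V=\bigoplus_{c\in P}k\cdot\frac1{z+c}=\{w/h: w\in k[z],\ \deg w<|P|\}$$
is a free $k[P]$-module, and it has a basis with valuations $1,\dots,|P|$. Hence
$$\mathfrak n^{1+i|P|}=\prod_{j\ge i}h^{-j}V.$$
This is a product of free $k[P]$-modules, so its $H^1$ vanishes. ∎

*Proof of Theorem C.* By the known cases listed in §1, we may assume that $p\in\{2,3\}$ and $n\ge3$. The scheme $X$ is regular away from the closed points with $j=0$ or $1728$ [Č2, Theorem 6.7], and in these characteristics those points are supersingular. It therefore suffices to treat the rings $R^G$ of (G2).

Since $R$ is factorial, the branches $C_0$ and $C_n$ are cut out by elements $u,v\in R$. The ideals $uR$ and $vR$ are $G$-stable. Equivariantly,
$$R/uR=k[[x]],\qquad R/vR=k[[y]],$$
and $G$ acts faithfully on both. By Lemma 3.1 and restriction to a Sylow $p$-subgroup $P\subset G$, it is enough to show that $H^1(P,\mathfrak m)=0$.

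The order of $G$ divides 12 if $p=2$, and divides 6 if $p=3$. As $n\ge3$, it follows that $|P|$ divides $p^{n-1}$. Consider the $G$-stable filtration
$$\mathfrak m\supset vR\supset vuR\supset vu^2R\supset\cdots.$$
Its first quotient is the maximal ideal of $k[[y]]$.

By (2), the images of $v$ and $p/u$ in $k[[x]]$ have valuations $1$ and $p^{n-1}$. Dividing by the invariant element $p^i$ and reducing along $u=0$ therefore gives an equivariant isomorphism
$$vu^iR/vu^{i+1}R\ \cong\ x^{\,1-ip^{n-1}}k[[x]].$$
By Lemma 3.2, $H^1(P,-)$ vanishes on every quotient of the filtration. Since $\mathfrak m$ is complete and separated for this filtration, successive approximation gives $H^1(P,\mathfrak m)=0$. So the singularities are rational.

Each fibre of $X_0(N)$ has a component of multiplicity one. Under this condition, rational singularities imply $\operatorname{Pic}^0_{X_0(N)/\mathbb Z}=\mathcal J^0$ by [BLR, 9.7, Theorem 1]. Taking Lie algebras and applying Grothendieck duality gives the statement about differentials. ∎

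In particular, **every endomorphism of $J$ over $\mathbb Q$ preserves $L$.**

## 4. Poles of forms with integral $q$-expansion

Let $\theta$ generate $\Omega^1_{X'/W}$ at the generic point of $X'_k$. Let $\nu_b$ be the valuation along $C_b$, normalized by $\nu_b(p)=1$. For $g\in S$, define
$$\delta_b=\delta_b(g)=-\nu_b\big(p^ng/\beta^*\theta\big)\in\mu_b^{-1}\mathbb Z\cup\{-\infty\}.$$
Since $\beta^*(dq/q)=p^n\,dq/q$, fact (G3) gives

$$\delta_0\le0,\qquad\operatorname{ord}_0(g)\ge0. \tag{3}$$

The ramification index of $\beta$ along $C_b$ is $\mu_b$, so its different has exponent at least $\mu_b-1$. That exponent is $\operatorname{ord}_b(\beta^*\theta)$. Hence

$$\operatorname{ord}_b(g)\ \ge\ \mu_b-1-\mu_b(n+\delta_b). \tag{4}$$

To use intersection theory we add an auxiliary level. Choose a prime $\ell\ge5$ not dividing $N$. Let $Y'\to X'$ be a connected component of the modular curve obtained by adding full level $\ell$ structure. Let $Y$ be the normalization of $X\times_{\beta,X'}Y'$.

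Away from the cusps, $Y$ is a regular fine moduli scheme, and its completed local rings at supersingular points are the rings $R$ of (G2). The map $Y\to X$ is étale at the generic points of the special fibre, and (G1) holds for $Y$ as well. We keep the notation $C_b$ and $\beta$ on $Y$.

Let $s$ be the number of supersingular points of $Y'_k$, which equals the number on $Y_k$. The Kodaira–Spencer map identifies $\Omega^1_{Y'/W}(\mathrm{cusps})$ with $\omega^{\otimes2}$. The Hasse invariant is a section of $\omega^{\otimes(p-1)}$ on $Y'_k$ whose zeros are simple and are exactly the supersingular points [KM, 10.13 and 12.4]. Therefore
$$\mathcal L=\beta^*\big(\Omega^1_{Y'/W}(\mathrm{cusps})\big)\qquad\text{satisfies}\qquad\deg(\mathcal L|_{C_b})=\frac{2sd_b}{p-1}.$$

On the generic fibre, $\mathcal L$ is $\Omega^1(\mathrm{cusps})$. So for $g\ne0$, the divisor of $p^ng$ as a rational section of $\mathcal L$ is

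$$H-\sum_c\mu_c\delta_cC_c, \tag{5}$$

where $H$ is effective and horizontal, and its support contains $\beta^{-1}(\mathrm{cusps})$.

**Lemma 4.1.** *For $0\ne g\in S$ and every $b$,*

$$\sum_{c\ne b}\mu_c\,i_{bc}\,(\delta_b-\delta_c)<\frac{2d_b}{p-1}. \tag{6}$$

*In particular, $\delta_b<2/(p-1)$ for every $b$.*

*Proof.* Each $\mu_cC_c$ is Cartier on $Y$. Indeed, $Y$ is regular away from the cusps, and near a cusp on $C_c$ this divisor is cut out by $p$. So we may intersect (5) with $C_b$. Using $\sum_c\mu_c\,C_c\cdot C_b=0$, we obtain
$$\frac{2sd_b}{p-1}=H\cdot C_b+s\sum_{c\ne b}\mu_c\,i_{bc}\,(\delta_b-\delta_c).$$
The curve $C_b$ surjects onto $Y'_k$, so it meets $H$. Thus $H\cdot C_b>0$, which proves (6).

Now choose $b\ge1$ for which $\delta_b$ is largest among $\delta_1,\dots,\delta_n$. All terms of (6) with $c\ge1$ are then nonnegative. By (2), the term with $c=0$ is $d_b(\delta_b-\delta_0)$. The last assertion follows from (3). ∎

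**Proposition 4.2.** *If $p$ is odd, then $p^nS\subset L$. If $p=2$, then $2^{n+1}S\subset L$.*

*Proof.* Put $\varepsilon=0$ for odd $p$ and $\varepsilon=1$ for $p=2$. Lemma 4.1 gives $\delta_b<1+\varepsilon$. Since $\mu_b\delta_b$ is an integer, $\mu_b\delta_b\le\mu_b(1+\varepsilon)-1$. By (4), $\operatorname{ord}_b(g)\ge-\mu_b(n+\varepsilon)$ for every $b$. ∎

## 5. Removing poles with oldforms

In this section $n=2$. The multiplicities are then $(1,p-1,1)$, all $i_{bc}$ equal 1, and $d_1=d_2=1$. By (3), the case $b=1$ of (6) gives

$$2\delta_1<\delta_2+\frac2{p-1}. \tag{7}$$

**Proposition 5.1.** *Let $n=2$ and $g\in S$. There is an oldform $g_0\in S$ such that $g'=p(g-g_0)$ satisfies*

$$\operatorname{ord}_0(g')\ge0,\qquad\operatorname{ord}_1(g')\ge-1,\qquad\operatorname{ord}_2(g')\ge-1. \tag{8}$$

*If $p\ge5$, one can choose $g_0$ so that $g'\in L$.*

*Proof.* We first record two consequences of (7) and (4), using $\delta_1\in\frac1{p-1}\mathbb Z$.

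- **(a)** If $\delta_2(g)\le0$, then $\delta_1(g)\le0$. Hence $\operatorname{ord}_1(g)\ge-p$ and $\operatorname{ord}_2(g)\ge-2$, so $pg$ satisfies (8).
- **(b)** If $p$ is odd and $\delta_2(g)\le-1$, then $\delta_1(g)\le-1/(p-1)$. Hence $\operatorname{ord}_1(g)\ge-(p-1)$ and $\operatorname{ord}_2(g)\ge-1$, so $pg\in L$.

It remains to lower $\delta_2$. The map $\beta$ is étale at the generic point of $C_2$, and it identifies $C_2$ with the special fibre of the curve of lower level. Also, because $X_0(M)$ is smooth at $p$, every regular differential on $X_0(M)_{\mathbb F_p}$ lifts to a form in $S_2(\Gamma_0(M),\mathbb Z_{(p)})$.

**The case $p=3$.** Lemma 4.1 gives $\delta_2\le0$. By (a), we may take $g_0=0$.

**The case $p\ge5$.** Again $\delta_2\le0$, so all $\delta_b\le0$ by (a). By (5), $p^2g$ is a global section of $\mathcal L$ vanishing at the cusps. Its restriction to $C_2\cong Y'_k$ is therefore a regular differential.

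This restriction is the pullback of a rational differential $\eta$ on $X_0(M)_{\mathbb F_p}$. The ramification indices of $Y'_k\to X'_k$ lie in $\{1,2,3,\ell\}$, so the cover is tame and $\eta$ is regular.

Lift $\eta$ to a form $h$ of level $M$, and set $g_0=h(p^2z)$. Then $p^2g_0=\beta^*h$ has the same restriction to $C_2$ as $p^2g$. Thus $\delta_2(g-g_0)\le-1$, and (b) applies.

**The case $p=2$.** This adapts the construction with two oldforms in [Č1, §3]. We may assume $M>1$, since $X_0(4)$ has genus zero. By Lemma 4.1, $\delta_1,\delta_2\le1$. By (a), we may assume $\delta_2=1$.

Then $8g$ is a global section of $\mathcal L$ that vanishes along $C_0$ and at the cusps. Its restriction to $C_2\cong Y'_k$ is a regular differential vanishing at every supersingular point. Write it as
$$\eta_1=\psi\,\frac{dj}j,\qquad\text{and put}\qquad\eta_2=\psi^2\,\frac{dj}j,$$
where $\psi$ is a rational function on $X_0(M)_{\mathbb F_2}$.

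We claim that $\eta_1$ and $\eta_2$ are regular on $X_0(M)_{\mathbb F_2}$. In characteristic 2,
$$\frac{dj}j=-\frac{E_6}{E_4}\,\frac{dq}q=\frac{dq}q.$$
So on $Y'_k$ this differential corresponds to the square of the Hasse invariant. It has double zeros at the supersingular points, simple poles at the cusps, and no other zeros or poles.

It follows that on $Y'_k$ the function $\psi$ vanishes at the cusps and has at most simple poles, all of them supersingular. Hence $\eta_1$ and $\eta_2$ are regular on $Y'_k$. They are therefore regular on $X'_k$ wherever the cover is tame.

A wild point of $X'_k$ is a supersingular point $(E,C)$ for which $G=\operatorname{Aut}(E,C)/\{\pm1\}$ has even order. At such a point $\psi$ has no pole, since a pole would pull back to a pole of order at least $|G|\ge2$.

Moreover, $4\nmid|G|$. Otherwise $\operatorname{Aut}(E,C)\subset\mathrm{SL}_2(\mathbb F_3)$ would contain the quaternion group, in which $-1$ is a commutator. Then $-1$ would act trivially on the cyclic group $C$ of odd order $M>1$, which is impossible. So $j$ vanishes at this point to the even order $12/|G|$, and $dj/j$ is regular there. This proves the claim.

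Lift $\eta_1,\eta_2$ to forms $h_1,h_2$ of level $M$. Their $q$-expansions satisfy
$$h_2(q)\equiv\psi(q)^2\equiv h_1(q^2)\pmod2.$$
Therefore
$$g_0=\tfrac12\big(h_1(4z)-h_2(2z)\big)$$
is an oldform in $S$. If $\gamma\colon X\to X'$ is the degeneracy map $z\mapsto2z$, then
$$8g_0=\beta^*h_1-2\gamma^*h_2.$$
This restricts to $\eta_1$ at the generic point of $C_2$. Thus $\delta_2(g-g_0)\le0$, and (a) applies. ∎

## 6. Proof of Theorem A

The following lemma handles the simple poles allowed by (8).

**Lemma 6.1.** *Let $n=2$ and $t\in\operatorname{End}_{\mathbb Q}(J)$. Let $\mathcal B$ be the Néron model over $W$ of $B=t(J)$, and suppose that $\mathcal B_k^0$ is unipotent. If a rational cusp form $g'$ satisfies (8), then $t^*g'\in L$.*

*Proof.* Let $Z\subset X$ be the reduced curve $C_1\cup C_2$, with ideal sheaf $\mathcal I$.

We first show that $Z$ has at worst nodes. Generically on $C_1$, the $p$-part of the subgroup is $E[p]$, so $\alpha=\beta$ on $C_1$. On $C_2$, the isogeny is the second iterate of Verschiebung, so $\alpha=\mathrm{Fr}^2\circ\beta$ there. Thus $(\alpha,\beta)$ maps $Z$ finitely and birationally onto the union of the diagonal and the transposed graph of $\mathrm{Fr}^2$ in $X'_k\times X'_k$.

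These two smooth curves meet transversally. So $Z$ is a partial normalization of a nodal curve, and is itself at worst nodal. In particular, $\operatorname{Pic}^0_Z$ is semiabelian.

By Theorem C, we have homomorphisms
$$\mathcal B^0_k\longrightarrow\mathcal J^0_k=\operatorname{Pic}^0_{X_k}\longrightarrow\operatorname{Pic}^0_Z.$$
Their composite goes from a smooth connected unipotent group to a semiabelian variety, so it is zero.

Now let $\xi\in\operatorname{Lie}\mathcal J_W=H^1(X,\mathcal O_X)$. The class $t_*\xi$ comes from $\operatorname{Lie}\mathcal B$, so its image in $H^1(Z,\mathcal O_Z)$ vanishes. It therefore lifts to a class $\xi'\in H^1(X,\mathcal I)$.

By (8) and the reflexivity of $\Omega$, multiplication by $g'$ defines a map $\mathcal I\to\Omega$. Let $\operatorname{tr}\colon H^1(X,\Omega)\to W$ be the trace. The Serre duality pairing on the generic fibre then satisfies
$$\langle t^*g',\xi\rangle=\langle g',t_*\xi\rangle=\operatorname{tr}(g'\xi')\in W.$$
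Since $L\otimes W$ is the dual of $H^1(X,\mathcal O_X)$, this shows that $t^*g'\in L$. ∎

*Proof of Theorem A.* Put $t=m_Fe\in\operatorname{End}_{\mathbb Q}(J)$. It kills oldforms, and it preserves $L$ by Theorem C. Since $L\subset S$, the definition of $r_F$ gives

$$p^a\,t^*S\subset L\quad\Longrightarrow\quad v_p(r_F/m_F)\le a. \tag{9}$$

Part 2 follows from (9) and Proposition 4.2 at primes dividing $N$, and from (1) at the other primes.

For part 1, let $n=2$ and $g\in S$, and take $g'$ as in Proposition 5.1. Then $p\,t^*g=t^*g'$. If $p\ge5$, we can take $g'\in L$, and then $t^*g'\in L$.

For $p\le3$ we apply Lemma 6.1. Each newform in $F$ has trivial character and level divisible by $p^2$, so its Euler factor at $p$ is 1. By local–global compatibility [Car], the rational $\ell$-adic Tate module of $t(J)$ has no nonzero inertia invariants at $p$. Hence $\mathcal B^0_k$ is unipotent. (For an elliptic curve this is just additive reduction.) Lemma 6.1 gives $t^*g'\in L$.

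In every case $p\,t^*S\subset L$, and (9) completes the proof. ∎

## 7. Sharpness

**Proposition 7.1.** *Let $p\ge5$. Let $E$ be an optimal curve with no rational $p$-isogeny and with Kodaira type II, III or IV at $p$. Let $E^*$ be the optimal curve isogenous to the twist of $E$ by the quadratic character $\chi$ of conductor $p$. Then*
$$\{v_p(r_E/m_E),\ v_p(r_{E^*}/m_{E^*})\}=\{0,1\}.$$

*Proof.* Both curves have the same conductor $N$, and $v_p(N)=2$. Twisting $q$-expansions by $\chi$ is a self-adjoint operator that preserves $S_2(\Gamma_0(N),\mathbb Z)$ and interchanges their newforms $f$ and $f^*$. Hence $\|f\|=\|f^*\|$ and $r_E=r_{E^*}$.

Let $c$ and $c^*$ be the Manin constants. Integrating the pullback of the Néron differential gives
$$m_E\cdot\operatorname{area}(E)=4\pi^2c^2\|f\|^2,$$
where $\operatorname{area}(E)$ is the covolume of the Néron period lattice. The same formula holds for $E^*$.

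For these Kodaira types, twisting multiplies the minimal discriminant by $p^6$ and divides the area by $p$. An isogeny of degree prime to $p$ changes the area by a rational $p$-adic unit. Therefore
$$v_p(m_{E^*})-v_p(m_E)=1+2v_p(c^*/c).$$
This number is odd, so the two valuations in the statement differ. By (1) and Theorem A, both lie in $\{0,1\}$. ∎

The proposition applies to the isogeny class of $y^2=x^3+px$ for every $p\ge5$. So the bound in Corollary B is attained at each such prime.

Chi, Liu and Nie [CLN] have recently proved that optimal curves have Manin constant $\pm1$. With their theorem, which is not used elsewhere in this paper, the last display gives the exact values $v_p(r_E/m_E)=1$ and $v_p(r_{E^*}/m_{E^*})=0$.
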